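\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\textbf{The effective dimension of a semiflexible polymer\\[.2cm] in a random environment}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract:} We study the localization transition of the integrated random walk on $\Z^d$ in a Gaussian space-time environment. Bundschuh and L\"assig predicted that it corresponds to the transition of the usual directed polymer in dimension $4d$, while Boltz and Kierfeld proposed dimension $3d$. We prove that at the critical point the limiting partition function is positive and has a tail of exact order $u^{-1-1/(2d)}$. This is the exponent of dimension $4d$, and it excludes dimension $3d$. We also show that the transition is sharp and of infinite order. The results hold for every $d\geq1$, and for elastic energies of any order $m\geq2$, where the effective dimension is $m^2d$. The proofs rely on a renewal decomposition of the size-biased partition function in phase space.

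\section{Introduction}

A directed polymer is a random path whose law is reweighted by a random potential. The basic example is built on the simple random walk $(X_n)$ on $\Z^k$, with law $P$. Given independent standard Gaussian variables $(\omega(n,x))$, with law $\Pb$, and an inverse temperature $\beta\geq0$, its normalized partition function is
\begin{equation}\label{eq:W}
W_n=E\Big[\prod_{i=1}^n\zeta(i,X_i)\Big],\qquad \zeta(i,x)=e^{\beta\omega(i,x)-\beta^2/2}.
\end{equation}
This is a positive martingale, so it has an a.s.\ limit $W_\infty$. Formula (\ref{eq:W}) makes sense for other reference paths, and the following terminology applies to all those considered here.

\begin{definition}
Weak disorder holds if $W_\infty>0$ a.s. The free energy and the integrability exponent are
$$\f(\beta)=\lim_{n\to\infty}\frac1n\E[\log W_n],\qquad p^*(\beta)=\sup\Big\{p\geq1;\ \sup_n\E[W_n^p]<\infty\Big\}.$$
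\end{definition}

For the simple random walk with $k\geq3$, weak disorder holds at small $\beta$ \cite{IS,Bol} and is lost at a critical value $\beta_c$ \cite{CY}. Junk and Lacoin \cite{JL1,JL2,JL3} proved that weak disorder holds at $\beta_c$, that $\f<0$ beyond it, and that
\begin{equation}\label{eq:flex}
\Pb(W_\infty>u)\asymp u^{-1-2/k}\qquad\text{at }\beta=\beta_c.
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants. Lacoin \cite{Lac} then showed that the transition is of infinite order. The exponent in (\ref{eq:flex}) does not depend on the law of the environment, and it determines the dimension $k$.

We shall consider polymers which resist bending rather than stretching. Fix $d\geq1$ and $m\geq2$. Let $(\xi_n)$ be i.i.d.\ centered variables in $\Z^d$, with finite moments of all orders and with $P(\xi_1=y)>0$ for every $y$. Writing $\nabla X_n=X_n-X_{n-1}$, the reference path is now
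$$\nabla^mX_n=\xi_n\quad(n\geq1),\qquad X_0=\dots=X_{1-m}=0.$$
The physical case is $m=2$ with $P(\xi_1=y)\propto e^{-\kappa|y|^2/2}$. Then $X$ is an integrated random walk with bending energy $\frac\kappa2\sum|\nabla^2X_n|^2$, called a semiflexible polymer or stiff directed line. The environment still depends only on time and position.

There are two conflicting predictions for this model. From a field-theoretic analysis, Bundschuh and L\"assig \cite{BL} concluded that it has a transition for $d>2/3$, which corresponds to that of the flexible polymer with $k=4d$. Boltz and Kierfeld \cite{BK1,BK2} later proposed $k=3d$. Their argument is that two independent lines meet at time $n$ with probability of order $n^{-3d/2}$, and they supported it by simulations for $d=1$. To our knowledge, there is no rigorous result on this transition.

Our aim is to decide between the two values. We prove that the transition is sharp, that weak disorder holds at $\beta_c$, and that
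\begin{equation}\label{eq:main}
\Pb(W_\infty>u)\asymp u^{-1-2/(m^2d)}\qquad\text{at }\beta=\beta_c.
\end{equation}
For $m=2$, this is (\ref{eq:flex}) with $k=4d$. In particular, the stiff line in $1+1$ dimensions has the critical exponent $3/2$, whereas $k=3$ gives $5/3$. The two transitions are therefore in different universality classes. We make no claim about the fluctuation exponents of the low temperature phase.

The reason for (\ref{eq:main}) is that two lines stay together only if their slopes agree as well as their positions. This mechanism underlies the prediction of \cite{BL}, and also the analysis of homogeneous Laplacian pinning by Caravenna and Deuschel \cite{CD}. The difficulty is that all slopes at a given position share the same disorder, so the environment is not independent in phase space. We deal with this under the size-biased law \cite{Bir}, whose link with pinning models was noted in \cite{BS}. Meetings with very different slopes are averaged out, and the other meetings provide a renewal structure. The main new estimate, Theorem \ref{theo:sum}, then takes the place of the localization estimates of \cite{JL1,JL3} and of the local limit theorem of \cite{Jun}. Other borrowed arguments are credited where they are used.

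\medskip\noindent The paper is organized as follows:
\begin{itemize}
\item[-] Section \ref{sec:2} introduces the spine and the renewal decomposition.
\item[-] Section \ref{sec:3} controls the partition functions which end near the spine.
\item[-] Section \ref{sec:4} shows that the transition is sharp and computes $p^*(\beta_c)$.
\item[-] Section \ref{sec:5} proves the tail estimate (\ref{eq:main}).
\item[-] Section \ref{sec:6} shows that the transition is of infinite order.
\item[-] Section \ref{sec:7} contains the proofs of two estimates on integrated random walks.
\end{itemize}

\section{Preliminaries}\label{sec:2}

\subsection{Notations}

We set
$$D=\frac{m^2d}{2}\geq2,\qquad D'=\Big(m-\frac12\Big)d\geq\frac32 .$$
The letters $c,C$ denote positive constants which may change from line to line. The state $S_n=(X_n,\dots,X_{n-m+1})$ is a Markov chain on $\Sb=(\Z^d)^m$, which can go from any state to any other in $m$ steps. For $z\in\Sb$, let $f_z:\Z\to\Z^d$ be the polynomial of degree less than $m$ with $(f_z(0),\dots,f_z(1-m))=z$. Under the law $P_z$ of the chain started from $z$,
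\begin{equation}\label{eq:X}
X_n=f_z(n)+\sum_{i=1}^n\binom{n-i+m-1}{m-1}\xi_i .
\end{equation}
Let $\F_n=\sigma(\omega(i,\cdot),\,i\leq n)$. For $s\leq t$, define
$$W(s,z;t,z')=E_z\Big[\prod_{i=1}^{t-s}\zeta(s+i,X_i)\,1_{\{S_{t-s}=z'\}}\Big].$$
The shifts
$$(\Theta_{s,z}\omega)(n,x)=\omega(s+n,x+f_z(n))$$
preserve $\Pb$. By (\ref{eq:X}), the partition functions started from $(s,z)$ are those started from $(0,0)$ in the environment $\Theta_{s,z}\omega$, up to a translation of the end-point. In particular,
\begin{equation}\label{eq:markov}
W_{s+n}=\sum_zW(0,0;s,z)\;W_n\circ\Theta_{s,z}.
\end{equation}
By Jensen's inequality, $\E[\log W_n]$ is then superadditive, so that $\f(\beta)=\sup_n\frac1n\E[\log W_n]\leq0$.

If $p^*(\beta)>1$, then $W_n$ converges in $L^1$ and (\ref{eq:markov}) extends to $n=\infty$. Thus $\{W_\infty>0\}$ has positive probability and is independent of every $\F_s$, so weak disorder holds.

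\subsection{Two replicas}

Let $\bar S$ be the difference of two independent copies of $S$. It is a chain of the same type, with symmetric increments $\bar\xi=\xi'-\xi$. We denote its law by $\bar P_z$, its first component by $\bar X$ and its transition probabilities by $p_n(z,z')$. We also set
$$I_n=\#\{1\leq i\leq n;\ \bar X_i=0\},\qquad q_n=\sup_z\bar P_z(\bar X_n=0).$$

\begin{lemma}\label{lem:heat}
For $n\geq1$, we have $\sup_{z,z'}p_n(z,z')\leq Cn^{-D}$ and $q_n\leq Cn^{-D'}$.
\end{lemma}

The proof is given in Section \ref{sec:7}. At high temperature, the smaller exponent $D'$ is the one that is seen.

\begin{proposition}\label{prop:L2}
For small $\beta>0$, $(W_n)$ is bounded in $L^2$ and $\E[(W_\infty-W_n)^2]\asymp n^{1-D'}$.
\end{proposition}

\begin{proof}
Let $\chi=e^{\beta^2}-1$ and assume that $\chi\sum_nq_n<1$. Since $\E[W_n^2]=\bar E_0[(1+\chi)^{I_n}]$, expanding the product gives
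$$\E[(W_n-W_{n-1})^2]=\chi\bar E_0\big[(1+\chi)^{I_{n-1}};\bar X_n=0\big]\leq\sum_{j\geq1}\chi^j\sum_{n_1+\dots+n_j=n}q_{n_1}\cdots q_{n_j}.$$
One of the $n_i$ is at least $n/j$, so the right-hand side is at most $Cn^{-D'}$. The left-hand side is at least $\chi\sum_xP(X_n=x)^2$. This is at least $cn^{-D'}$ by the Cauchy--Schwarz inequality, because $E[|X_n|^2]\leq Cn^{2m-1}$. It remains to sum over $n$.
\end{proof}

For $m=2$, this is the rate of the flexible polymer with $k=3d$, in agreement with the two-replica argument of \cite{BK1,BK2}.

\subsection{The spine}

Let $\Q$ be the law of the pair $(S,\omega)$ obtained as follows. The \emph{spine} $S$ has law $P=P_0$, and $\omega(n,x)=\omega_0(n,x)+\beta1_{\{x=X_n\}}$, where $\omega_0$ has law $\Pb$ and is independent of $S$. Let $\G_n=\sigma(\xi_i,\omega(i,\cdot),\,i\leq n)$. For $\G_n$-measurable $F\geq0$,
$$\Q[F]=\E\,E\Big[F\prod_{i\leq n}\zeta(i,X_i)\Big].$$
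In particular $\Q[F]=\E[W_nF]$ if $F$ is $\F_n$-measurable. Formula (\ref{eq:X}) gives the \emph{renewal property}: the pair $((\xi_{s+i})_{i\geq1},\Theta_{s,S_s}\omega)$ is independent of $\G_s$ and has the same law as $((\xi_i)_{i\geq1},\omega)$. This extends to stopping times.

For $a,b\in\Sb$, we set
$$Z_{s,t}(a,b)=W(s,S_s+a;t,S_t+b),\qquad U_{s,t}(a)=\sum_bZ_{s,t}(a,b),\qquad Z_n=Z_{0,n}(0,0).$$
Thus $U_{0,n}(0)=W_n$, and for $r\leq s\leq t$,
\begin{equation}\label{eq:super}
Z_{r,t}(a,b')\geq Z_{r,s}(a,b)\,Z_{s,t}(b,b').
\end{equation}

Let $\C\subset\Sb$ be the set of states whose first component is $0$. It is infinite, since it puts no constraint on the slope. The next proposition says that a finite part of $\C$ carries all the binding between two replicas.

\begin{proposition}\label{prop:exc}
For every $B>0$, there is a finite set $\Lambda$ with $0\in\Lambda\subset\C$ such that, for $a,b\in\Lambda$ and $n\geq1$,
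\begin{align*}
\bar E_a\big[e^{B^2I_n};\ \bar S_i\notin\Lambda\text{ for }0<i<n,\ \bar S_n=b\big]&\leq Cn^{-D},\\
\bar E_a\big[e^{B^2I_n};\ \bar S_i\notin\Lambda\text{ for }0<i\leq n\big]&\leq C.
\end{align*}
\end{proposition}

This is also proved in Section \ref{sec:7}. We always choose $B$ larger than the values of $\beta$ under consideration.

We say that a path $S'$ has a \emph{contact} at time $i$ if $S'_i-S_i\in\Lambda$. For $a,b\in\Lambda$, we define:
\begin{itemize}
\item[-] $K_{s,t}(a,b)$, for $s<t$, as the contribution to $Z_{s,t}(a,b)$ of the paths with no contact in $(s,t)$;
\item[-] $H_{s,t}(a)$, for $s\leq t$, as the contribution to $U_{s,t}(a)$ of the paths with no contact in $(s,t]$.
\end{itemize}
The variables $Z_{s,t},U_{s,t},K_{s,t},H_{s,t}$ are $\G_t$-measurable and independent of $\G_s$, and their laws depend only on $t-s$. Given the spine, $\zeta(i,x)$ has mean $e^{\beta^2}$ if $x=X_i$ and mean $1$ otherwise. Hence, uniformly in $\beta\leq B$,
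\begin{equation}\label{eq:KH}
\Q[K_{s,t}(a,b)]\leq C(t-s)^{-D},\qquad \Q[H_{s,t}(a)]\leq C.
\end{equation}

\section{The partition function along the spine}\label{sec:3}

For $\gamma>0$, define
$$\mu_n(\gamma)=\Q[Z_n^\gamma]=\sum_z\E\big[W(0,0;n,z)^{1+\gamma}\big],$$
and, with $\sup\emptyset=0$,
$$\alpha=\alpha(\beta)=\sup\{\gamma>0;\ \mu_n(\gamma)\leq1\text{ for all }n\}.$$
By H\"older's inequality and shift invariance, for all $a,b\in\Sb$,
\begin{equation}\label{eq:holder}
\Q[Z_{0,n}(a,b)^\gamma]=\sum_z\E\big[W(0,0;n,z)\,W(0,a;n,z+b)^\gamma\big]\leq\mu_n(\gamma).
\end{equation}

The next lemma collects the consequences of supermultiplicativity. The iteration used for Points $iii)$ and $iv)$ comes from \cite{JL1,JL2}. For $u>1$, let $T_u=\inf\{n;\ Z_n\geq u\}$.

\begin{lemma}\label{lem:alpha}
Let $\beta>0$.
\begin{enumerate}[$i)$]
\item The function $\alpha$ is non-increasing and left-continuous, and $\alpha(\beta)\leq C\beta^{-2}$.
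\item We have $p^*(\beta)\leq1+\alpha$.
\item For $u>1$, $\Q(T_u<\infty)\leq u^{-\alpha}$.
\item For every $\theta>\alpha$, there are $\ell\geq1$ and $\lambda>1$ such that $\Q(Z_{k\ell}\geq\lambda^k)\geq\lambda^{-k\theta}$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Jensen's inequality, $\mu_n(\gamma)^{1/\gamma}$ is non-decreasing in $\gamma$. By dominated convergence, $\mu_n(\gamma)$ is continuous in $(\beta,\gamma)$. So $\mu_n(\gamma)\leq1$ for $0<\gamma\leq\alpha$. By (\ref{eq:super}), $\mu_{n+k}\geq\mu_n\mu_k$, so $(\mu_n(\gamma))_n$ is unbounded for $\gamma>\alpha$.

Increasing $\beta$ amounts to multiplying the weights $\zeta$ by independent lognormal variables of mean $1$. Hence $\mu_n(\gamma)$ is non-decreasing in $\beta$. Together with its continuity and the bound
$$\mu_1(\gamma)\geq\big(e^{\beta^2\gamma/2}P(\xi_1=0)\big)^{1+\gamma},$$
this gives Point $i)$. Point $ii)$ follows from $\mu_n(\gamma)\leq\E[W_n^{1+\gamma}]$.

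For Point $iii)$, we may assume that $\alpha>0$. Restarting $k$ times and using (\ref{eq:super}),
$$\Q(T_u\leq N)^k\leq\Q\Big(\max_{1\leq n\leq kN}Z_n\geq u^k\Big)\leq kNu^{-k\alpha}.$$
We take $k$-th roots, and let $k\to\infty$ and then $N\to\infty$.

Finally, suppose that $\Q(Z_\ell\geq\lambda)<\lambda^{-\theta}$ for all $\ell\geq1$ and $\lambda>1$. Then $(\mu_\ell(\gamma))_\ell$ is bounded for $\gamma\in(\alpha,\theta)$, a contradiction. This proves Point $iv)$ for $k=1$, and (\ref{eq:super}) gives the general case.
\end{proof}

We now show that a sum over all times has a tail as light as the one in Point $iii)$. The idea is that whenever the partition function is not too small, it has a chance to reach the level $u$ shortly afterwards. So this cannot happen too often before $T_u$.

\begin{theorem}\label{theo:sum}
Let $\beta>0$, $a\in\Sb$ and $\theta>\alpha$, and set $\Sigma_\theta(a)=\big(\sum_{n\geq0}Z_{0,n}(0,a)^\theta\big)^{1/\theta}$. Then, for $u>1$,
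$$\Q(\Sigma_\theta(a)>u)\leq Cu^{-\alpha}.$$
\end{theorem}

\begin{proof}
Fix $\theta'\in(\alpha,\theta)$. Since $Z_{0,m}(a,0)>0$ a.s., Lemma \ref{lem:alpha} $iv)$ and (\ref{eq:super}) provide, for each $i\geq1$, an integer $1\leq n_i\leq Ci$ such that
$$\Q\big(Z_{0,n_i}(a,0)\geq2^i\big)\geq c\,2^{-i\theta'}.$$
Consider the events
$$A_{n,i}=\{n<T_u,\ Z_{0,n}(0,a)\geq2^{-i}u\}\in\G_n,\qquad A'_{n,i}=\{Z_{n,n+n_i}(a,0)\geq2^i\}.$$
On $A_{n,i}\cap A'_{n,i}$, we have $Z_{n+n_i}\geq u$, hence $n<T_u\leq n+n_i$. For a given $i$, this holds for at most $n_i$ values of $n$, and for none if $T_u=\infty$. As $A'_{n,i}$ is independent of $\G_n$, we obtain
$$c\,2^{-i\theta'}\sum_n\Q(A_{n,i})\leq n_i\,\Q(T_u<\infty)\leq Ci\,u^{-\alpha}.$$
A dyadic decomposition then yields
$$\Q\Big[\sum_{n<T_u}\big(Z_{0,n}(0,a)\wedge u\big)^\theta\Big]\leq\sum_{i\geq1}(2^{1-i}u)^\theta\sum_n\Q(A_{n,i})\leq Cu^{\theta-\alpha}.$$
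If $T_u=\infty$ and $\Sigma_\theta(a)>u$, the sum on the left is at least $u^\theta$. We conclude by Markov's inequality and Lemma \ref{lem:alpha} $iii)$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $\beta>0$.
\begin{enumerate}[$i)$]
\item If $0<\gamma<\alpha<\theta$, then $\sum_{n=0}^N\mu_n(\gamma)\leq CN^{1-\gamma/\theta}$ for $N\geq1$.
\item If $0<\alpha<1$, then $\sup_N\E[W_N;\,W_N>u]\leq Cu^{-\alpha}$ for $u>1$, and $p^*(\beta)=1+\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
By H\"older's inequality, $\sum_{n\leq N}Z_n^\gamma\leq(N+1)^{1-\gamma/\theta}\Sigma_\theta(0)^\gamma$. The last factor is $\Q$-integrable by Theorem \ref{theo:sum}, which gives Point $i)$.

For Point $ii)$, let $Y_n=\sum_{a\in\Lambda}Z_{0,n}(0,a)$ and $Y=\sum_nY_n$. Theorem \ref{theo:sum} with $\theta=1$ gives $\Q(Y>u)\leq Cu^{-\alpha}$. Decomposing at the last contact, we have on $\{Y\leq u\}$:
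$$W_N=\sum_{n\leq N}1_{\{Y_0+\dots+Y_n\leq u\}}\sum_{a\in\Lambda}Z_{0,n}(0,a)H_{n,N}(a).$$
Since $H_{n,N}$ is independent of $\G_n$, (\ref{eq:KH}) bounds the mean of the right-hand side by $C\,\Q[Y\wedge u]\leq Cu^{1-\alpha}$. Therefore
$$\E[W_N;\,W_N>u]=\Q(W_N>u)\leq Cu^{-\alpha}.$$
This implies $p^*(\beta)\geq1+\alpha$, and Lemma \ref{lem:alpha} $ii)$ gives the equality.
\end{proof}

\section{The critical point}\label{sec:4}

\subsection{Stability above $1/D$}

We first show that $\alpha$ cannot jump from a value larger than $1/D$. The finite-volume criterion below follows the fractional moment method of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT} for pinning models. Corollary \ref{cor:sum} is what allows us to check it.

\begin{proposition}\label{prop:stab}
Assume that $\beta>0$ and $\alpha(\beta)>1/D$, and let $0<\gamma<\alpha(\beta)\wedge1$. Then there is $\beta'>\beta$ such that $(W_n)$ is bounded in $L^{1+\gamma}$ at every inverse temperature in $[\beta,\beta']$.
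\end{proposition}

\begin{proof}
The inequality $D\gamma+\gamma/\alpha>2$ holds at $\gamma=\alpha\wedge1$, because $D\alpha>1$, $D\geq2$ and $\alpha<\infty$. Increasing $\gamma$ if necessary, we may thus choose $\theta>\alpha$ such that
\begin{equation}\label{eq:choice}
D\gamma>1,\qquad D\gamma+\gamma/\theta>2.
\end{equation}

Take $B=\beta+1$ and fix $k\geq1$. We decompose a path at its last contact $j<k$ and at its next contact $t\geq k$, if there is one. For $a\in\Lambda$, this gives
$$U_{0,n}(a)=\sum_{j<k,\,j\leq n}\ \sum_{b\in\Lambda}Z_{0,j}(a,b)\Big(H_{j,n}(b)+\sum_{t=k}^n\sum_{b'\in\Lambda}K_{j,t}(b,b')\,U_{t,n}(b')\Big).$$
Let $M_N=\max\{\Q[U_{0,n}(a)^\gamma];\ n\leq N,\ a\in\Lambda\}$, which is finite. We raise the identity to the power $\gamma$ and use $(\sum x_i)^\gamma\leq\sum x_i^\gamma$. The factors in each term are independent. We bound the moments of $Z$ by (\ref{eq:holder}), and those of $K$ and $H$ by Jensen's inequality and (\ref{eq:KH}). We obtain
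\begin{equation}\label{eq:SL}
M_N\leq C_0\sum_{j<k}\mu_j(\gamma)+\rho_kM_N,\qquad \rho_k=C_0\sum_{j<k}\mu_j(\gamma)\sum_{t\geq k}(t-j)^{-D\gamma}.
\end{equation}
This holds at every inverse temperature in $[0,B]$, with the same constant $C_0$.

At the inverse temperature $\beta$, Corollary \ref{cor:sum} $i)$ and (\ref{eq:choice}) give
$$\sum_{k=1}^N\rho_k\leq C\sum_{j\leq N}\mu_j(\gamma)\sum_{i=1}^Ni^{1-D\gamma}\leq CN^{1-\gamma/\theta+(2-D\gamma)_+}\log(N+1)=o(N).$$
Hence $\rho_k<1$ for some $k$. Since $\rho_k$ involves only finitely many $\mu_j(\gamma)$, it is continuous in the inverse temperature, and remains smaller than $1$ on an interval $[\beta,\beta']$. On this interval, (\ref{eq:SL}) shows that $\E[W_N^{1+\gamma}]=\Q[W_N^\gamma]\leq M_N$ is bounded.
\end{proof}

\subsection{Instability below $1/D$}

In the other direction, we adapt the change of measure of Junk and Lacoin \cite{JL1,JL3} to phase space.

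\begin{proposition}\label{prop:instab}
If $\alpha(\beta)<1/D$, then $\alpha(\beta)=0$, $W_\infty=0$ a.s.\ and $\f(\beta)<0$.
\end{proposition}

\begin{proof}
Let $\theta\in(\alpha,1/D)$, and take $\ell,\lambda$ from Lemma \ref{lem:alpha} $iv)$. For large $k$, set $n=k\ell$ and $u=\lambda^k$. Since $W_n\geq Z_n$ and the law of the environment has no atom, there is an event $\mathcal B\in\F_n$ with
$$\mathcal B\subset\{W_n\geq u\},\qquad\Q(\mathcal B)=u^{-\theta}.$$
In particular $\Pb(\mathcal B)\leq u^{-1-\theta}$. Let $J=\lceil u^\theta(\log u)^2\rceil$ and $L=Jn$, so that $u=L^{1/\theta+o(1)}$.

Fix $\eps>0$. Let $\mathcal D$ be the set of states visited up to time $L$ by the paths such that $\max_{i\leq L}|\xi_1+\dots+\xi_i|\leq L^{1/2+\eps}$. Along such a path, $|\nabla^{m-1-r}X_i|\leq L^{r+1/2+\eps}$ for $0\leq r<m$. Hence $\#\mathcal D\leq CL^{D+md\eps}$. Define
$$\mathcal A=\bigcup_{0\leq j<J}\ \bigcup_{z\in\mathcal D}\{\Theta_{jn,z}\omega\in\mathcal B\}\in\F_L.$$
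A union bound gives $\Pb(\mathcal A)\leq L^{D+md\eps-1/\theta+o(1)}$. Under $\Q$, the events $\{\Theta_{jn,S_{jn}}\omega\in\mathcal B\}$ are independent and have probability $u^{-\theta}$. Therefore
$$\Q(\mathcal A^c)\leq e^{-(\log u)^2}+P\Big(\max_{i\leq L}|\xi_1+\dots+\xi_i|>L^{1/2+\eps}\Big),$$
which decays faster than any power of $L$. By the Cauchy--Schwarz inequality, $\E[W_L^{1/2}]\leq\Pb(\mathcal A)^{1/2}+\Q(\mathcal A^c)^{1/2}$. Since $\eps$ is arbitrary,
\begin{equation}\label{eq:half}
\liminf_{L\to\infty}\frac{\log\E[W_L^{1/2}]}{\log L}\leq-\frac12\Big(\frac1\theta-D\Big)<0.
\end{equation}
By Fatou's lemma, $W_\infty=0$ a.s. Corollary \ref{cor:sum} $ii)$ then forces $\alpha=0$, and (\ref{eq:half}) holds for arbitrarily small $\theta$.

We finish with the criterion of Comets and Vargas \cite{CV}. Let $h_L=\sum_z\E[W(0,0;L,z)^{1/2}]$. Each term is bounded both by $\E[W_L^{1/2}]$ and by $P(S_L=z)^{1/2}$, so that
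$$h_L\leq\E[W_L^{1/2}]^{1/2}\sum_zP(S_L=z)^{1/4}.$$
The last sum grows at most polynomially in $L$, since $P(S_L=z)\leq CL^{mr}(1+|z|)^{-r}$ with $r=4md+4$. Hence $h_L<1$ for some $L$. Decomposing at the times $L,2L,\dots$ gives $\E[W_{jL}^{1/2}]\leq h_L^j$, and so $\f(\beta)\leq\frac2L\log h_L<0$.
\end{proof}

\subsection{The critical exponent}

\begin{theorem}\label{theo:crit}
There is $\beta_c\in(0,\infty)$ with the following properties.
\begin{enumerate}[$i)$]
\item Weak disorder holds for $\beta\leq\beta_c$. For $\beta>\beta_c$, we have $W_\infty=0$ a.s.\ and $\f(\beta)<0$.
\item At the critical point, $\alpha(\beta_c)=1/D$ and
$$p^*(\beta_c)=1+\frac{2}{m^2d}.$$
\item The function $p^*\wedge2$ is continuous and non-increasing on $[0,\beta_c]$, and equals $2$ near $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:alpha} $ii)$, Corollary \ref{cor:sum} $ii)$ and Proposition \ref{prop:stab} show that
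\begin{equation}\label{eq:palpha}
p^*(\beta)\wedge2=1+\alpha(\beta)\wedge1\qquad(\beta\geq0).
\end{equation}
Set $\beta_c=\sup\{\beta;\ \alpha(\beta)>0\}$. It is positive by Proposition \ref{prop:L2}. It is finite by Lemma \ref{lem:alpha} $i)$ and Proposition \ref{prop:instab}.

By Proposition \ref{prop:instab}, $\alpha\geq1/D$ on $[0,\beta_c)$, and left-continuity gives $\alpha(\beta_c)\geq1/D$. If this inequality were strict, Proposition \ref{prop:stab} would give $\alpha>0$ at some point beyond $\beta_c$. Hence $\alpha(\beta_c)=1/D$. Points $i)$ and $ii)$ now follow from (\ref{eq:palpha}) and Proposition \ref{prop:instab}.

For Point $iii)$, only the right-continuity at $\beta\in(0,\beta_c)$ remains to be checked. It follows from Proposition \ref{prop:stab} if $\alpha(\beta)>1/D$. Otherwise, $\alpha$ is constant on $[\beta,\beta_c]$.
\end{proof}

\begin{remark}
Let $m=2$. By Points $ii)$ and $iii)$, there is an interval of temperatures on which weak disorder holds and $p^*<1+2/(3d)$. This never happens for the flexible polymer in dimension $3d$, by \cite{JL2}. Point $iii)$ also shows that $\beta_c$ is strictly larger than the threshold for boundedness in $L^2$.
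\end{remark}

\section{The tail of the partition function}\label{sec:5}

\begin{theorem}\label{theo:tail}
Assume that $1<p^*(\beta)<2$. Then, as $u\to\infty$,
$$\Pb(W_\infty>u)\asymp\Pb\Big(\sup_nW_n>u\Big)\asymp u^{-p^*(\beta)}.$$
In particular, (\ref{eq:main}) holds.
\end{theorem}

\begin{proof}
Write $p=p^*(\beta)=1+\alpha$. For $u>2$, let $\tau=\inf\{n;\ W_n\geq u\}$ and $\pi=\Pb(\tau<\infty)$. Doob's inequality for the submartingale $(W_n-u/2)_+$ and Corollary \ref{cor:sum} $ii)$ give $\pi\leq Cu^{-p}$. This proves the upper bounds.

For the lower bounds we control the overshoot at time $\tau$, following the strategy of \cite{JL2}. The increment $\Delta_n=W_n-W_{n-1}$ is of the form $\sum_xw_x(\zeta(n,x)-1)$, where the $w_x\geq0$ are $\F_{n-1}$-measurable and have sum $W_{n-1}$. Hence
$$\E[\Delta_n^4\,|\,\F_{n-1}]\leq C\Big(\sum_xw_x^2\Big)^2\leq CW_{n-1}^2\,\E[\Delta_n^2\,|\,\F_{n-1}].$$
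With $v_N=\E[W_{\tau\wedge N}^2]<\infty$, we deduce that
$$\E[W_\tau^4;\,\tau\leq N]\leq8u^4\pi+8\sum_{n\leq N}\E[\Delta_n^4;\,\tau\geq n]\leq Cu^{4-p}+Cu^2v_N.$$
Since $p<2$, the upper bound and the Cauchy--Schwarz inequality also give
$$v_N\leq\E[(W_N\wedge u)^2]+\pi^{1/2}\,\E[W_\tau^4;\,\tau\leq N]^{1/2}\leq Cu^{2-p}+C(u^{2-p}v_N)^{1/2}.$$
Thus $v_N\leq Cu^{2-p}$, and $\E[W_\tau^4;\,\tau<\infty]\leq Cu^{4-p}$. By H\"older's inequality,
\begin{equation}\label{eq:over}
\E[W_\tau^p;\,\tau<\infty]\leq C(u^p\pi)^{1-p/4}.
\end{equation}

The left-hand side of (\ref{eq:over}) is at least $1$. Otherwise, by dominated convergence, $\E[W_\tau^r;\,\tau<\infty]<1$ for some $r\in(p,4)$. Applying (\ref{eq:markov}) at time $\tau$ and Jensen's inequality, we would get
$$\E[W_N^r]\leq u^r+\E[W_\tau^r;\,\tau<\infty]\;\E[W_N^r].$$
So $(W_N)$ would be bounded in $L^r$, which contradicts $r>p^*(\beta)$. Therefore $\pi\geq cu^{-p}$.

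Finally, given $\F_\tau$ and on $\{\tau<\infty\}$, the ratio $W_\infty/W_\tau$ is a convex combination of copies of $W_\infty$. It has mean $1$ and a bounded moment of order $(1+p)/2$. By the Paley--Zygmund inequality, it exceeds $1/2$ with probability at least $c$. Hence $\Pb(W_\infty>u/2)\geq c\pi$.
\end{proof}

\section{The free energy near the critical point}\label{sec:6}

\begin{theorem}\label{theo:smooth}
The transition is of infinite order:
$$\lim_{\beta\downarrow\beta_c}\frac{\log|\f(\beta)|}{\log(\beta-\beta_c)}=+\infty.$$
\end{theorem}

\begin{proof}
As in Lacoin \cite{Lac}, we split the Gaussian environment, bound a moment of $W_N$ and use concentration. Let $\beta^2=\beta_c^2+\eps$ with $0<\eps<1$, and write $\beta\omega=\beta_c\omega_1+\sqrt\eps\,\omega_2$ with independent standard Gaussian fields $\omega_1,\omega_2$. Under the spine measure at $\beta$, both fields are shifted along the spine. Averaging over $\omega_2$ leaves the weight of a path $S'$ at $\beta_c$, multiplied by $e^\eps$ for each time $i$ such that $X'_i=X_i$.

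From now on, $\Q,Z,K$ and $\mu_j$ refer to $\beta_c$, and $B^2=\beta_c^2+1$. We denote by $U^\eps,K^\eps,H^\eps$ the partition functions which include the factors $e^\eps$. For $0<\gamma<1$, Jensen's inequality gives, with $W_N$ taken at $\beta$,
$$\E[W_N^{1+\gamma}]\leq M_N:=\max\big\{\Q[U^\eps_{0,n}(a)^\gamma];\ n\leq N,\ a\in\Lambda\big\}<\infty.$$
Let $K'=K^\eps-K\geq0$. Since $e^{\eps I}-1\leq\eps e^I$ for $I\geq0$, Proposition \ref{prop:exc} yields
$$\Q[K'_{s,t}(a,b)]\leq C\eps(t-s)^{-D},\qquad\Q[H^\eps_{s,t}(a)]\leq C.$$
We decompose $U^\eps$ over all its contacts, replace each factor $K^\eps$ by $K+K'$, and cut at the first factor $K'$, if there is one:
$$U^\eps_{0,n}(a)=\sum_{j\leq n}\sum_{b\in\Lambda}Z_{0,j}(a,b)\Big(H^\eps_{j,n}(b)+\sum_{t=j+1}^n\sum_{b'\in\Lambda}K'_{j,t}(b,b')\,U^\eps_{t,n}(b')\Big).$$
Exactly as for (\ref{eq:SL}), it follows that
$$M_N\leq C\sum_{j\leq N}\mu_j(\gamma)\Big(1+\eps^\gamma M_N\sum_{i=1}^Ni^{-D\gamma}\Big).$$

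Fix $k\geq1$, and set $N=\lfloor\eps^{-k}\rfloor$ and $\eta=1/(8kD)$. Choose $\gamma$ and $\theta$ with $1/(2D)<\gamma<1/D<\theta$ and $1-\gamma/\theta\leq\eta$. Since $\alpha(\beta_c)=1/D$, Corollary \ref{cor:sum} $i)$ bounds the first sum by $CN^\eta$. The same bound holds for the second sum, because $0<1-D\gamma\leq\eta$. Therefore
$$M_N\leq CN^\eta+C\eps^{1/(4D)}M_N,$$
and $M_N\leq CN$ for small $\eps$. By the Paley--Zygmund inequality, $\Pb(W_N\geq1/2)\geq cN^{-2D}$.

On the other hand, $\log W_N$ is a $\beta\sqrt N$-Lipschitz function of $\omega$ for the $\ell^2$ norm. Gaussian concentration gives, for $t\geq0$,
$$\Pb\big(\log W_N\geq\E[\log W_N]+t\big)\leq e^{-t^2/(2\beta^2N)}.$$
Comparing the two estimates, $\E[\log W_N]\geq-C\sqrt{N\log N}$. Hence
$$0>\f(\beta)\geq\frac1N\E[\log W_N]\geq-C\eps^{k/3},$$
and $k$ is arbitrary.
\end{proof}

\section{Appendix: Proofs of Lemma \ref{lem:heat} and Proposition \ref{prop:exc}}\label{sec:7}

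\begin{proof}[Proof of Lemma \ref{lem:heat}]
By (\ref{eq:X}), it is enough to bound the largest atoms of $\bar S_n$ and $\bar X_n$ under $\bar P_0$, for large $n$. The state $\bar S_n$ is in bijection with the vectors
$$\nabla^{m-1-r}\bar X_n=\sum_{j=0}^{n-1}\binom{j+r}{r}\bar\xi_{n-j}\qquad(0\leq r<m).$$
Let $\|\cdot\|$ be the distance to $0$ in $\R/\Z$. Since $\bar\xi$ has full support, its characteristic function at $\phi\in(\R/\Z)^d$ has modulus at most $\exp(-c\sum_l\|\phi^{(l)}\|^2)$. By Fourier inversion, the largest atom of $\bar S_n$ is at most the $d$-th power of
\begin{equation}\label{eq:fourier}
\int_{(\R/\Z)^m}\exp\Big(-c\sum_{j=0}^{n-1}\|R(j)\|^2\Big)d\phi_0\cdots d\phi_{m-1},\qquad R(j)=\sum_{r=0}^{m-1}\binom{j+r}{r}\phi_r .
\end{equation}

Let $\eps^2=\frac1n\sum_{j<n}\|R(j)\|^2$. We claim that if $\eps$ is below a constant depending only on $m$, then $\|\phi_r\|\leq C\eps n^{-r}$ for all $r$.

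Start with $r=m-1$, and let $1\leq h_1,\dots,h_r\leq H=\lfloor n/(2m)\rfloor$. The $r$-fold finite difference of $R$ with steps $h_1,\dots,h_r$ is constant, equal to $h_1\cdots h_r\phi_r$. Averaging over $0\leq j<n/2$ gives
$$\|h_1\cdots h_r\phi_r\|\leq2^{r+1}\eps.$$
Now, if $\|h\phi\|\leq\delta\leq1/4$ for all $1\leq h\leq H$, an induction on $h$ shows that $\|\phi\|\leq\delta/H$. Applying this to each $h_i$ in turn, we get $\|\phi_r\|\leq C\eps n^{-r}$. Removing the corresponding term from $R$ changes each $\|R(j)\|$, $j<n$, by at most $C\eps$. The claim follows by downward induction on $r$.

The integrand in (\ref{eq:fourier}) is thus at most
$$e^{-cn}+\exp\Big(-c\sum_rn^{2r+1}\|\phi_r\|^2\Big),$$
and the integral is at most $C\prod_rn^{-r-1/2}=Cn^{-m^2/2}$. For $\bar X_n$, we set $\phi_0=\dots=\phi_{m-2}=0$ and integrate over $\phi_{m-1}$ only, which gives $Cn^{-(m-1/2)}$.
\end{proof}

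\begin{proof}[Proof of Proposition \ref{prop:exc}]
Consider the matrix $G(z,z')=\sum_{n\geq1}p_n(z,z')$, indexed by $\C\times\C$.

\medskip\noindent$\bullet$ \emph{Row sums.} The row sums of $G$ are at most $\sum_nq_n<\infty$. The row sum of $G^{m-1}$ at $z\in\C$ is
$$\sum_{0=t_0<t_1<\dots<t_{m-1}}\bar P_z\big(\bar X_{t_1}=\dots=\bar X_{t_{m-1}}=0\big).$$
Each term is at most $\prod_iq_{t_i-t_{i-1}}$, which is summable. The polynomial $f_z$ vanishes at $0$ and has degree less than $m$, so it is determined by its values at $t_1,\dots,t_{m-1}$. Hence $\max_i|f_z(t_i)|\to\infty$ as $z\to\infty$ in $\C$, and each term tends to $0$ by (\ref{eq:X}). By dominated convergence, the row sum tends to $0$.

\medskip\noindent$\bullet$ \emph{Column sums.} Let $\check z$ be $z$ with its $m$ components in reverse order. Reversing time multiplies $m$-th differences by $(-1)^m$, and $\bar\xi$ is symmetric. So $p_n(z,z')=p_n(\check z',\check z)$, and the column sum of $G^j$ at $z\in\C$ is
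$$\sum_{0<t_1<\dots<t_j}\bar P_{\check z}\big(\bar X_{t_1-m+1}=\dots=\bar X_{t_j-m+1}=0\big).$$
We argue as before, with $f_{\check z}(1-m)=0$, and with $q_t$ replaced by $q_{t-m+1}$ for $t\geq m$ and by $1$ for $t<m$. The column sums of $G$ are therefore bounded, and those of $G^{m-1}$ tend to $0$ at infinity.

\medskip\noindent$\bullet$ \emph{Conclusion.} Let $\chi=e^{B^2}-1$ and $\delta=1/(2\chi)$. Choose a finite set $\Lambda$, with $0\in\Lambda\subset\C$, such that the row and column sums of $G^{m-1}$ are at most $\delta^{m-1}$ on $\Gamma=\C\setminus\Lambda$. If $G_\Gamma$ is the restriction of $G$ to $\Gamma\times\Gamma$, the row and column sums of $G_\Gamma^j$ are then at most $C\delta^j$ for all $j\geq0$.

When $\bar S_i\notin\Lambda$ for $0<i<n$, we have
$$e^{B^2I_n}\leq e^{B^2}\prod_{0<i<n}\big(1+\chi1_{\{\bar S_i\in\Gamma\}}\big).$$
Expanding the product, the second expectation in Proposition \ref{prop:exc} is at most $C\sum_j(\chi\delta)^j<\infty$. The first one is at most
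$$e^{B^2}\sum_{j\geq0}\chi^j\sum_{\substack{n_0+\dots+n_j=n\\ n_0,\dots,n_j\geq1}}\ \sum_{z_1,\dots,z_j\in\Gamma}p_{n_0}(a,z_1)\,p_{n_1}(z_1,z_2)\cdots p_{n_j}(z_j,b).$$
In each term, some index $i$ satisfies $n_i\geq n/(j+1)$. By Lemma \ref{lem:heat}, the corresponding factor is at most $C(j+1)^Dn^{-D}$. Summing the factors on its left over their times and states gives at most $C\delta^i$, by the bound on row sums. Those on its right give at most $C\delta^{j-i}$, by the bound on column sums. The total is at most
$$Cn^{-D}\sum_{j\geq0}(j+1)^{D+1}2^{-j},$$
which ends the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} M. Birkner. A condition for weak disorder for directed polymers in random environment. \emph{Electron. Commun. Probab.} 9 (2004), 22--25.

\bibitem{BS} M. Birkner and R. Sun. Annealed vs quenched critical points for a random walk pinning model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 414--441.

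\bibitem{Bol} E. Bolthausen. A note on the diffusion of directed polymers in a random environment. \emph{Comm. Math. Phys.} 123 (1989), 529--534.

\bibitem{BK1} H.-H. Boltz and J. Kierfeld. Localization transition of stiff directed lines in random media. \emph{Phys. Rev. E} 86 (2012), 060102. arXiv:1212.3203.

\bibitem{BK2} H.-H. Boltz and J. Kierfeld. Stiff directed lines in random media. \emph{Phys. Rev. E} 88 (2013), 012103. arXiv:1306.4795.

\bibitem{BL} R. Bundschuh and M. L\"assig. Delocalization transitions of semiflexible manifolds. \emph{Phys. Rev. E} 65 (2002), 061502. arXiv:cond-mat/9902233.

\bibitem{CD} F. Caravenna and J.-D. Deuschel. Pinning and wetting transition for $(1+1)$-dimensional fields with Laplacian interaction. \emph{Ann. Probab.} 36 (2008), 2388--2433.

\bibitem{CV} F. Comets and V. Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 2 (2006), 267--277.

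\bibitem{CY} F. Comets and N. Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34 (2006), 1746--1770.

\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli. Fractional moment bounds and disorder relevance for pinning models. \emph{Comm. Math. Phys.} 287 (2009), 867--887.

\bibitem{IS} J. Z. Imbrie and T. Spencer. Diffusion of directed polymers in a random environment. \emph{J. Stat. Phys.} 52 (1988), 609--626.

\bibitem{Jun} S. Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. Preprint (2023).

\bibitem{JL1} S. Junk and H. Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.

\bibitem{JL2} S. Junk and H. Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.

\bibitem{JL3} S. Junk and H. Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

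\bibitem{Lac} H. Lacoin. The localization transition for the directed polymer in a random environment is smooth. arXiv:2505.13382.

\end{thebibliography}

\end{document}
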